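\documentclass[aps,prl,twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\rmd}{{\rm d}}
\newcommand{\DM}{{\rm DM}}

\begin{document}

\title{Limiting the free fall of neutron stars towards dark matter with the
orbital decay of radio pulsars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The E\"otv\"os parameter of a neutron star (NS) -- white dwarf (WD) pair
falling towards dark matter (DM) is limited to $|\eta_\DM|<4\times10^{-3}$ by
PSR~J1713+0747, and a pulsar near the Galactic center has been proposed as the
way to reach $10^{-4}$. Laboratory tests cannot replace this limit, because a
NS may carry charges that ordinary matter lacks. Here we show that a force
carried by any number of light, unscreened scalar and vector bosons obeys the
sharp inequality $\eta_\DM^2\le D\beta$, where $D$ is the strength of the
binary's dipole radiation and $\beta$ is a sum of squared DM charges. No model
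of the NS interior is needed. Published timing of PSR~J1738+0333, with limits
on $\beta$ from galactic warps and nucleosynthesis, then gives
$|\eta_\DM|<1.1\times10^{-4}$ (95\% C.L.) for ranges of 8\,Mpc and above. This
is 36 times below the direct limit. A scalar of range 0.4\,Mpc gives
$2.9\times10^{-4}$, and a purely vector force gives $1.3\times10^{-6}$. The
limits are indirect, and they also apply inside a DM spike.
\end{abstract}

\maketitle

%---------------------------------------------------------------------
\paragraph{Introduction.}
%---------------------------------------------------------------------

That all bodies fall alike is one of the oldest quantitative statements in
physics. Known as the equivalence principle (EP), it has now been verified to
parts in $10^{15}$ in the field of the Earth~\cite{MICROSCOPE}. Each test,
however, refers to one attractor and one pair of bodies. Stubbs~\cite{Stubbs}
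noted that the attractor can be the dark matter (DM) of our Galaxy. If
$\bm a_\DM$ is its Newtonian pull, the E\"otv\"os parameter of bodies $A$ and
$B$ is defined by the DM-induced part of their relative acceleration,
\begin{equation}\label{eq:def}
  \bm a_A-\bm a_B=\eta_\DM^{(A,B)}\,\bm a_\DM\,.
\end{equation}
Torsion balances, lunar ranging and planetary orbits limit this parameter for
ordinary matter~\cite{Wagner,LLR,Sun}.

Shao, Wex and Kramer (SWK)~\cite{SWK} extended the test to a neutron star (NS)
and a white dwarf (WD). A differential acceleration drives the eccentricity of
a binary~\cite{DS,FKW}, and from the timing of PSR~J1713+0747~\cite{Zhu} they
found $|\eta_\DM^{\rm(NS,WD)}|<0.004$ at 95\% C.L. They estimated that a
binary in a DM spike~\cite{GS} at the Galactic center (GC) might reach
$10^{-4}$. To our knowledge their limit remains the best one for a NS of
unspecified charge.

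A second line of work is indirect. A boson that couples DM to ordinary matter
also mediates a force within each sector, and for one boson the mixed force is
the geometric mean of the other two~\cite{BF,Carroll,Gresham,Bogorad}. For
nucleons and electrons this already gives limits far below the direct ones. It
leaves open the charges that only a pulsar can test: those of muons, hyperons
or quark matter in the core, and those generated by strong
gravity~\cite{DEF93}. It also fails for mixtures of scalars and vectors, whose
static forces can cancel.

In this {\it Letter} we close both gaps by replacing the laboratory force with
the dipole radiation of the binary. Such radiation is a well-known probe of NS
charges~\cite{Eardley,DEF92,Krause,Freire,Dror,Seymour}. We use the fact that
it measures the norm of the same charge difference that enters
Eq.~(\ref{eq:def}), with scalars and vectors contributing with the same sign.
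We then bound the corresponding norm for DM and obtain a new limit on
$\eta_\DM^{\rm(NS,WD)}$. All observational inputs are published values.

%---------------------------------------------------------------------
\paragraph{Testing EP with orbital decay.}
%---------------------------------------------------------------------

We work in the boson-exchange framework of Refs.~\cite{Wagner,SWK}, but allow
any number of scalars $\phi_i$ and vectors $V_j$, with constant ranges
$\lambda_i,\lambda_j\gg10\,$kpc. Gravity is described by general relativity
(GR). With $c=1$, the remaining action is
\begin{align}
  S={}&-\frac1{8\pi G}\int\!\rmd^4x\sqrt{-g}\,\Big\{\sum_i
  \Big[(\partial\phi_i)^2+\frac{\phi_i^2}{\lambda_i^2}\Big]\nonumber\\
  &\hspace{2.6cm}+\sum_j\Big[\frac{F_j^2}{2}+\frac{V_j^2}{\lambda_j^2}\Big]
  \Big\}\nonumber\\
  &-\sum_A\int m_A(\phi)\,\rmd\tau_A
  +\sum_{A,j}Q_{Aj}\int V_{j\mu}\,\rmd x_A^\mu\,.
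  \label{eq:action}
\end{align}
The specific charges of body $A$ are
$s_{Ai}=\partial\ln m_A/\partial\phi_i$, taken at the ambient field, and
$v_{Aj}=Q_{Aj}/m_A$. We collect them in Euclidean vectors $s_A$ and $v_A$. The
additional static potential is
\begin{equation}\label{eq:pot}
  -\frac{Gm_Am_B}{r}\Big[\sum_i s_{Ai}s_{Bi}\,e^{-r/\lambda_i}
  -\sum_j v_{Aj}v_{Bj}\,e^{-r/\lambda_j}\Big].
\end{equation}
For one boson this is the potential used by SWK. The charges of the NS are left
arbitrary. Whatever their origin, including nonperturbative effects inside the
star, the same charges fix both its response to an external field and the field
that it produces~\cite{Eardley,DEF92}.

Besides Eq.~(\ref{eq:action}), which excludes screening outside the bodies, we
make three assumptions.
\begin{itemize}
\item[(i)] DM has the same specific charges $(s_\DM,v_\DM)$ everywhere.
\item[(ii)] Ordinary matter, including WDs, has $|s|^2+|v|^2\le b^2$ with
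$b=3.5\times10^{-3}$. For a universal scalar this is the Cassini
limit~\cite{Cassini}, and EP tests limit composition-dependent charges more
strongly. It is an independent assumption if scalars and vectors cancel in
those experiments.
\item[(iii)] Vector charges are conserved, and only DM and ordinary matter
carry a net cosmic charge.
\end{itemize}

Consider a circular binary with pulsar mass $m_p$, companion mass $m_c$, total
mass $M$, reduced mass $\mu$, separation $\bm R$ and frequency $n=2\pi/P_b$.
Let $\Delta s=s_p-s_c$ and $\Delta v=v_p-v_c$. Since
$m_p\ddot{\bm x}_p=-m_c\ddot{\bm x}_c=\mu\ddot{\bm R}$, the dipole moment
$\bm d_i=\sum_Am_As_{Ai}\bm x_A$ obeys
$\ddot{\bm d}_i=\mu\,\Delta s_i\ddot{\bm R}$, and likewise for vectors. A scalar
radiates the power $G|\ddot{\bm d}|^2/3$, and a vector radiates twice as
much~\cite{DEF92,Krause}. The total dipole luminosity is therefore
$L=G\mu^2R^2n^4D/3$, with
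\begin{equation}\label{eq:D}
  D\equiv|\Delta s|^2+2|\Delta v|^2\,.
\end{equation}
The orbital energy is $-\mu R^2n^2/2$, so that
$\dot P_b/P_b=-3L/(\mu R^2n^2)$. Restoring $c$, we recover the standard result
\begin{equation}\label{eq:dip}
  \dot P_b^{\rm dip}=-KD\,,\qquad K\equiv\frac{4\pi^2G\mu}{c^3P_b}\,.
\end{equation}
The boson masses correct this by a relative amount
$(c/n\lambda)^2<10^{-14}$ in the systems below. Other multipoles of the new
fields also remove energy, so omitting them is conservative for an upper limit
on $D$.

%---------------------------------------------------------------------
\paragraph{Non-gravitational forces between DM and neutron stars.}
%---------------------------------------------------------------------

Let the DM density be spherical and non-increasing with radius. Write the pull
of a Yukawa force of gravitational strength as $f(\lambda)\,\bm a_\DM$. We
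first show that $0\le f\le1$ at every position.

At a distance $y$, the ratio of the Yukawa force to the Newtonian force is
\begin{equation}
  \Big(1+\frac y\lambda\Big)e^{-y/\lambda}=\int_y^\infty w(\ell)\,\rmd\ell\,,
  \qquad w(\ell)=\frac{\ell\,e^{-\ell/\lambda}}{\lambda^2}\,,
\end{equation}
where $w\ge0$ has unit integral. Hence
$f\bm a_\DM=\int_0^\infty w(\ell)\,\bm a_\ell\,\rmd\ell$, where $\bm a_\ell$ is
the Newtonian pull of the DM within a distance $\ell$ of the binary. Now take
any spherical shell centered on the binary. Each point of the hemisphere facing
the GC is closer to the GC than its mirror image in the other hemisphere, and
so is at least as dense. Every shell therefore pulls towards the GC. It follows
that $\bm a_\ell$ is parallel to $\bm a_\DM$ and no larger than it, which
proves the claim. For ranges much larger than the halo, $f=1$ whatever its
shape.

From Eq.~(\ref{eq:pot}), the E\"otv\"os parameter of the two stars is
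\begin{equation}\label{eq:eta}
  \eta_\DM=\sum_if_i\,\Delta s_i\,s_{\DM,i}
  -\sum_jf_j\,\Delta v_j\,v_{\DM,j}\,.
\end{equation}
This is the scalar product of $(\Delta s,\sqrt2\,\Delta v)$ with
$(fs_\DM,-fv_\DM/\sqrt2)$. The Cauchy--Schwarz inequality and $0\le f\le1$ give
\begin{equation}\label{eq:main}
  \eta_\DM^2\le D\,\beta\,,\qquad
  \beta\equiv|s_\DM|^2+\tfrac12|v_\DM|^2\,.
\end{equation}
Equality holds when $f=1$ and the two vectors are parallel. An example is a
single massless scalar that couples only to muons and to DM. No better limit
can therefore follow from $D$ and $\beta$ alone.

%---------------------------------------------------------------------
\paragraph{The charge of DM.}
%---------------------------------------------------------------------

The static self-force of DM measures $|s_\DM|^2-|v_\DM|^2$, which does not
bound $\beta$. We remove this degeneracy by bounding the vector charge first.
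For this we use the stiff energy density of a charged universe, an effect
discussed in Refs.~\cite{Brisudova,Graham}.

The constraint equation of vector $j$ is
$\nabla\!\cdot\!\bm E_j+V_j^0/\lambda_j^2=4\pi G\varrho_j$, where $\varrho_j$
is the charge density. Averaging over space removes the divergence and gives
$\langle V_j^0\rangle=4\pi G\lambda_j^2\langle\varrho_j\rangle$. The field
energy density is a sum of squares, one of which is
$(V_j^0)^2/(8\pi G\lambda_j^2)$. Using
$\langle(V_j^0)^2\rangle\ge\langle V_j^0\rangle^2$, we find the equivalent mass
density
\begin{equation}\label{eq:stiff}
  \rho_V\ge\frac{2\pi G}{c^2}\sum_j\lambda_j^2\langle\varrho_j\rangle^2\,.
\end{equation}
By charge conservation the right-hand side scales as $(1+z)^6$, regardless of
what the scalars do. Its present value is fixed by
$\langle\varrho\rangle=\bar\rho_\DM(v_\DM+\kappa v_b)$. Here $v_b$ is the mean
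specific charge of ordinary matter, and
$\kappa=\bar\rho_b/\bar\rho_\DM=0.187$~\cite{Planck}.

Primordial helium requires a stiff component to have less than 30 times the
radiation density at $T=10\,$MeV~\cite{Dutta}. At that temperature
$(1+z)^3=2.12\times10^{32}$, and the radiation density is
$8.2\times10^9\,{\rm g\,cm^{-3}}$. With
$\bar\rho_\DM=2.25\times10^{-30}\,{\rm g\,cm^{-3}}$ today,
Eq.~(\ref{eq:stiff}) gives
\begin{equation}\label{eq:neutral}
  |v_\DM+\kappa v_b|\le\epsilon\equiv1.6\times10^{-7}\,
  \frac{100\,{\rm kpc}}{\lambda_{\min}}\,,
\end{equation}
where $\lambda_{\min}$ is the shortest vector range. In particular,
$|v_\DM|\le\kappa b+\epsilon$.

The scalar charge is limited by the acceleration of a galactic halo relative to
its stars, which warps the disk. Desmond and Ferreira~\cite{DF} searched for
this effect in about 4000 galaxies. Including systematic uncertainties, they
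limit the relative strength of the force to
$\beta_{\rm obs}<1.7\times10^{-3}$ (95\%) at a range of 8\,Mpc. Their limit
tightens with range, and they adopt this value for all longer ranges. The warp
is linear in the force, so we adopt it on the same grounds for a sum of scalars
with $\lambda_i\ge8\,$Mpc.

Their analysis takes ordinary matter to be uncharged, and we must restore its
charges. The source is matter on Mpc scales, where baryons trace DM. For stars
with charges $(s_*,v_*)$, the measured quantity is then
\begin{align}
  \beta_{\rm obs}={}&(s_\DM+\kappa s_b)\cdot(s_\DM-s_*)\nonumber\\
  &-(v_\DM+\kappa v_b)\cdot(v_\DM-v_*)\,.
\end{align}
By Eq.~(\ref{eq:neutral}) the second line is below $10^{-8}$ in magnitude, so
vectors cannot hide a scalar force. The first line is at least
$|s_\DM|^2-2p|s_\DM|-\kappa b^2$, with $p=(1+\kappa)b/2$. Solving for
$|s_\DM|$ gives
$|s_\DM|\le p+(\beta_{\rm obs}+p^2+\kappa b^2)^{1/2}$. We add the vector part
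of $\beta$ with the triangle inequality and round the coefficients upwards:
\begin{equation}\label{eq:beta}
  \sqrt\beta\le0.6\,b+\big(\beta_{\rm obs}+0.6\,b^2\big)^{1/2}\,.
\end{equation}
The rounding also absorbs the terms in $\epsilon$.

%---------------------------------------------------------------------
\paragraph{Limits from binary pulsars.}
%---------------------------------------------------------------------

\begin{table}
\caption{\label{tab:psr}Limits from three NS--WD binaries for scalar ranges
$\ge8\,$Mpc. The first four rows are from the compilation in Ref.~\cite{Zhao},
with $1\sigma$ errors. The masses come from optical spectroscopy and the
Shapiro delay, not from $\dot P_b$. We evaluate $K$ with the masses lowered by
$2\sigma$. The last row is Eq.~(\ref{eq:limit}), rounded upwards.}
\begin{ruledtabular}
\begin{tabular}{lccc}
PSR & J1738+0333 & J1012+5307 & J2222$-$0137\\
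\hline
$P_b$ (d) & 0.35479 & 0.60467 & 2.44576\\
$m_p$ ($M_\odot$) & 1.47(7) & 1.72(16) & 1.831(10)\\
$m_c$ ($M_\odot$) & 0.181(8) & 0.165(15) & 1.319(4)\\
$\dot P_b^{\rm xs}$ ($10^{-15}$) & $3.15\pm3.69$ & $4.8\pm5.1$ & $-6.3\pm7.6$\\
$K$ ($10^{-9}$) & 0.932 & 0.459 & 0.700\\
$\delta$ ($10^{-15}$) & 0.6 & 1.5 & 9.6\\
$D_0$ ($10^{-6}$) & 0 & 0 & 22.7\\
$\sigma_D$ ($10^{-6}$) & 3.96 & 11.1 & 10.9\\
$|\eta_\DM|$ ($10^{-4}$) & $<1.1$ & $<1.9$ & $<3.0$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:psr} lists three nearly circular binaries. The excess
$\dot P_b^{\rm xs}\pm\sigma_P$ is the observed period derivative minus the
kinematic and GR contributions. Two effects of the new fields could mask dipole
radiation in this quantity.

First, Kepler's law changes by a fraction of at most
$b(b+\sqrt D)<4\times10^{-5}$. The resulting shifts of the masses and of the GR
prediction are negligible.

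Second, a cosmological drift $\dot\phi$ of the scalars changes the stellar
masses~\cite{DGG,Nordtvedt}. At fixed angular momentum
$P_b\propto\mu^{-3}M^{-2}$, and hence
\begin{equation}
  \frac{\dot P_b}{P_b}\bigg|_{\rm drift}
  =-\Big[\Big(2+\frac{m_c}M\Big)\Delta s+5s_c\Big]\cdot\dot\phi\,.
\end{equation}
The term in $s_c$ acts on orbits of ordinary bodies too. Measured in atomic
time, it is the usual $-2\dot G/G$, for which we allow
$|\dot G/G|\le10^{-13}\,{\rm yr^{-1}}$~\cite{Genova}. For the other term, the
Friedmann equations give $|\dot\phi|^2\le-\dot H$. In an accelerating universe
this implies $|\dot\phi|\le H_0\simeq2.3\times10^{-18}\,{\rm s^{-1}}$. The
drift thus contributes to $\dot P_b$ at most
\begin{equation}\label{eq:delta}
  \delta=P_b\Big[\Big(2+\frac{m_c}M\Big)H_0\sqrt D+2|\dot G/G|\Big].
\end{equation}

With Gaussian timing errors we therefore have
\begin{equation}\label{eq:KD}
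  KD\le-\dot P_b^{\rm xs}+\delta+\sigma_PX\,,
\end{equation}
where $X$ is a standard normal variable. As in Ref.~\cite{DF}, we represent the
warp limit by a half-Gaussian with the same 95\% point. Thus
$\beta_{\rm obs}\le\sigma_\beta|Y|$, with $\sigma_\beta=8.67\times10^{-4}$ and
$Y$ an independent standard normal variable. The disk $X^2+Y^2\le6$ has
probability $1-e^{-3}>0.95$. On it, $|X|,|Y|\le\sqrt6$ and $|XY|\le3$.

Setting $X=\sqrt6$ makes Eq.~(\ref{eq:KD}) a quadratic inequality for
$\sqrt D$. Its largest solution gives the values of $\delta$ in
Table~\ref{tab:psr}. Everywhere on the disk we then have
$D\le D_0+\sigma_D|X|$, where $\sigma_D=\sigma_P/K$ and
$D_0=\max\{0,(\delta-\dot P_b^{\rm xs})/K\}$. This definition of $D_0$ ensures
that we gain nothing from an excess of the wrong sign. Writing
$D_1=D_0+\sqrt6\,\sigma_D$, Eqs.~(\ref{eq:main}) and (\ref{eq:beta}) give
\begin{align}
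  |\eta_\DM|\le{}&\Big[\sigma_\beta\big(3\sigma_D+\sqrt6\,D_0\big)
  +0.6\,b^2D_1\Big]^{1/2}\nonumber\\
  &+0.6\,b\sqrt{D_1}\,.\label{eq:limit}
\end{align}
For PSR~J1738+0333 the two terms are $1.02\times10^{-4}$ and
$0.07\times10^{-4}$, so that
\begin{equation}\label{eq:result}
  \big|\eta_\DM^{\rm(NS,WD)}\big|<1.1\times10^{-4}\qquad(95\%\ {\rm C.L.})\,.
\end{equation}
The excess in the original timing analysis,
$2.0^{+3.7}_{-3.6}\times10^{-15}$~\cite{Freire}, gives the same result. The
half-Gaussian shape matters little. Using only
$\beta_{\rm obs}<1.7\times10^{-3}$ and $X<3$, we obtain $1.5\times10^{-4}$ with
a probability above 94.8\%.

\begin{table}
\caption{\label{tab:beta}Equation~(\ref{eq:limit}) for PSR~J1738+0333 with
different limits on the DM self-force, using
$\sigma_\beta=\beta_{\rm obs}^{\max}/1.96$. The stream limit has no formal
confidence level, so the last entry is approximate.}
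\begin{ruledtabular}
\begin{tabular}{lccc}
Probe & Scalar range & $\beta_{\rm obs}^{\max}$ & $|\eta_\DM|^{\max}$\\
\hline
Warps~\cite{DF} & $\ge8$\,Mpc & $1.7\times10^{-3}$ & $1.1\times10^{-4}$\\
Warps~\cite{DF} & 2\,Mpc & $3.8\times10^{-3}$ & $1.6\times10^{-4}$\\
Warps~\cite{DF} & 0.4\,Mpc & $1.3\times10^{-2}$ & $2.9\times10^{-4}$\\
Planck+BOSS~\cite{Bottaro} & $\gtrsim c/H_0$ & $4.8\times10^{-3}$ &
$1.8\times10^{-4}$\\
Sgr stream~\cite{KK} & $\gg50$\,kpc & $0.1$ & $8\times10^{-4}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:beta} shows that the improvement does not rest on the warp
analysis alone. Recent fits to DESI data prefer a nonzero self-force,
$\beta_{\rm obs}=0.0043\pm0.0014$~\cite{Clini,DF}. If this is real, the same
procedure gives $|\eta_\DM|<2.5\times10^{-4}$. By itself, the timing of
PSR~J1738+0333 gives $D<1.96\,\sigma_D=7.8\times10^{-6}$. The direct limit of
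0.004 is therefore the stronger one only if $\beta>2$.

For a purely vector force no measurement of the self-force is needed.
Equations~(\ref{eq:main}) and (\ref{eq:neutral}) give
\begin{equation}\label{eq:vector}
  |\eta_\DM|\le\sqrt{D/2}\,(\kappa b+\epsilon)<1.3\times10^{-6}\,.
\end{equation}
If ordinary matter is neutral, this becomes
$3.2\times10^{-10}\,(100\,{\rm kpc}/\lambda_{\min})$.

%---------------------------------------------------------------------
\paragraph{Binary pulsars near the GC.}
%---------------------------------------------------------------------

The proof of Eq.~(\ref{eq:main}) allows any non-increasing spherical profile,
including a cusp with a spike. A spike raises $\bm a_\DM$, but it does not
raise the upper bound on $\eta_\DM$. Equation~(\ref{eq:result}) thus already
reaches about the level that SWK projected for a GC binary, and it sets the
target for such a discovery. At the timing precision of PSR~J1713+0747, the
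driving force must be more than 36 times larger to improve on it. SWK find
enhancements of 23 to 14000 at 0.1\,pc, so this remains possible. A detection
well above Eq.~(\ref{eq:result}) would point to a shorter range, to a NS with
very different charges, or to a failure of one of our assumptions.

%---------------------------------------------------------------------
\paragraph{Discussions.}
%---------------------------------------------------------------------

We have shown that orbital decay limits the free fall of a NS towards DM more
strongly than the eccentricity drift does, when the force comes from unscreened
boson exchange. Several points determine how the result should be used.
\begin{itemize}
\item {\it Material sensitivity.}
Suppose that the force acts on a constituent that makes up a fraction $x$ of
the NS mass and is absent from the WD. Its anomalous acceleration towards DM is
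then below $1.1\times10^{-4}/x$ of the gravitational one. For muons, with an
illustrative $x=2\times10^{-3}$, this is about 6\%, whereas the direct limit
allows 200\%. For a single boson coupled only to nucleons and electrons, the
combined limits of Refs.~\cite{BF,Gresham,Bogorad} are stronger than ours, and
we claim no improvement there.

\item {\it Neutron star mass.}
Each entry of Table~\ref{tab:psr} refers to the two stars of that binary, just
as the SWK limit refers to a $1.33\,M_\odot$ pulsar and its companion. If $D$
does not decrease with the NS mass, Eq.~(\ref{eq:result}) holds for all lighter
NSs. In the charge model of SWK, $\eta_\DM$ is instead an affine function of
$m_p$. At the central masses this gives
$\eta_\DM(1.33)=1.39\,\eta_\DM(1.47)-0.39\,\eta_\DM(1.83)$. Hence
$|\eta_\DM|<2.7\times10^{-4}$ for PSR~J1713+0747 itself, with a probability of
at least 90\%.

\item {\it Measurement precision.}
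The direct limit falls as $T^{-3/2}$ with the observing
span $T$~\cite{FKW,SWK}. At fixed timing quality, it would need eleven times
the 21-year span of Ref.~\cite{Zhu} to match Eq.~(\ref{eq:result}). Our limit
scales as $(\sigma_P\sigma_\beta)^{1/2}$, so it benefits from progress on
either side. Longer data sets for PSR~J1738+0333 already exist~\cite{Vaglio};
we have not used them.

\item {\it Scope.}
Our limits are inferences, and they inherit the modeling behind the self-force
bounds. They do not cover screened forces. Assumption (iii) fails if neutrinos
or another relic cancel the cosmic vector charge. Then
Eq.~(\ref{eq:vector}) is lost, and a cancellation between scalars and vectors
in the dark sector could also evade Eq.~(\ref{eq:beta}). For such theories the
direct test of SWK is still needed.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{MICROSCOPE} P.~Touboul {\it et al.}, Phys. Rev. Lett. {\bf 129},
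121102 (2022).
\bibitem{Stubbs} C.~W.~Stubbs, Phys. Rev. Lett. {\bf 70}, 119 (1993).
\bibitem{Wagner} T.~A.~Wagner, S.~Schlamminger, J.~H.~Gundlach, and
E.~G.~Adelberger, Class. Quantum Grav. {\bf 29}, 184002 (2012).
\bibitem{LLR} M.~Zhang, J.~M\"uller, and L.~Biskupek, Celest. Mech. Dyn.
Astron. {\bf 132}, 25 (2020).
\bibitem{Sun} B.~Sun, Z.~Cao, and L.~Shao, Phys. Rev. D {\bf 100}, 084030
(2019).
\bibitem{SWK} L.~Shao, N.~Wex, and M.~Kramer, Phys. Rev. Lett. {\bf 120},
241104 (2018), arXiv:1805.08408.
\bibitem{DS} T.~Damour and G.~Sch\"afer, Phys. Rev. Lett. {\bf 66}, 2549
(1991).
\bibitem{FKW} P.~C.~C.~Freire, M.~Kramer, and N.~Wex, Class. Quantum Grav.
{\bf 29}, 184007 (2012).
\bibitem{Zhu} W.~W.~Zhu {\it et al.}, Mon. Not. R. Astron. Soc. {\bf 482}, 3249
(2019), arXiv:1802.09206.
\bibitem{GS} P.~Gondolo and J.~Silk, Phys. Rev. Lett. {\bf 83}, 1719 (1999).
\bibitem{BF} J.~Bovy and G.~R.~Farrar, Phys. Rev. Lett. {\bf 102}, 101301
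(2009), arXiv:0807.3060.
\bibitem{Carroll} S.~M.~Carroll, S.~Mantry, M.~J.~Ramsey-Musolf, and
C.~W.~Stubbs, Phys. Rev. Lett. {\bf 103}, 011301 (2009), arXiv:0807.4363.
\bibitem{Gresham} M.~I.~Gresham, V.~S.~H.~Lee, and K.~M.~Zurek,
arXiv:2209.03963.
\bibitem{Bogorad} Z.~Bogorad, P.~W.~Graham, and H.~Ramani, arXiv:2410.07324.
\bibitem{DEF93} T.~Damour and G.~Esposito-Far\`ese, Phys. Rev. Lett. {\bf 70},
2220 (1993).
\bibitem{Eardley} D.~M.~Eardley, Astrophys. J. {\bf 196}, L59 (1975).
\bibitem{DEF92} T.~Damour and G.~Esposito-Far\`ese, Class. Quantum Grav.
{\bf 9}, 2093 (1992).
\bibitem{Krause} D.~E.~Krause, H.~T.~Kloor, and E.~Fischbach, Phys. Rev. D
{\bf 49}, 6892 (1994).
\bibitem{Freire} P.~C.~C.~Freire {\it et al.}, Mon. Not. R. Astron. Soc.
{\bf 423}, 3328 (2012), arXiv:1205.1450.
\bibitem{Dror} J.~A.~Dror, R.~Laha, and T.~Opferkuch, arXiv:1909.12845.
\bibitem{Seymour} B.~C.~Seymour and K.~Yagi, arXiv:2007.14881.
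\bibitem{Cassini} B.~Bertotti, L.~Iess, and P.~Tortora, Nature {\bf 425}, 374
(2003).
\bibitem{Brisudova} M.~Brisudova, W.~H.~Kinney, and R.~P.~Woodard,
arXiv:hep-ph/0110174.
\bibitem{Graham} P.~W.~Graham, H.~Ramani, O.~Simon, and E.~H.~Tanin,
arXiv:2511.09614.
\bibitem{Planck} N.~Aghanim {\it et al.}, Astron. Astrophys. {\bf 641}, A6
(2020).
\bibitem{Dutta} S.~Dutta and R.~J.~Scherrer, Phys. Rev. D {\bf 82}, 083501
(2010), arXiv:1006.4166.
\bibitem{DF} H.~Desmond and P.~G.~Ferreira, arXiv:2610.24618, Table~I.
\bibitem{Zhao} J.~Zhao, P.~C.~C.~Freire, M.~Kramer, L.~Shao, and N.~Wex,
arXiv:2201.03771, Tables 1 and 2.
\bibitem{DGG} T.~Damour, G.~W.~Gibbons, and C.~Gundlach, Phys. Rev. Lett.
{\bf 64}, 123 (1990).
\bibitem{Nordtvedt} K.~Nordtvedt, Phys. Rev. Lett. {\bf 65}, 953 (1990).
\bibitem{Genova} A.~Genova {\it et al.}, Nat. Commun. {\bf 9}, 289 (2018).
\bibitem{Bottaro} S.~Bottaro, E.~Castorina, M.~Costa, D.~Redigolo, and
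E.~Salvioni, Phys. Rev. Lett. {\bf 132}, 201002 (2024), arXiv:2309.11496.
\bibitem{KK} M.~Kesden and M.~Kamionkowski, Phys. Rev. Lett. {\bf 97}, 131303
(2006); Phys. Rev. D {\bf 74}, 083007 (2006).
\bibitem{Clini} A.~Clini, P.~Zhang, E.~Castorina, and M.~Archidiacono,
arXiv:2609.17423.
\bibitem{Vaglio} M.~Vaglio {\it et al.}, arXiv:2605.01436.
\end{thebibliography}

\end{document}
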